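\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\El}{E_\lambda}
\newcommand{\Elbar}{\overline{E}_\lambda}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Qlpbar}{\overline{\mathbb{Q}}_{\ell'}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{definition}
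\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{nota}[subsubsection]{Notation}
\numberwithin{equation}{subsubsection}

\begin{document}

\title[The neutral component of monodromy groups]{A short proof of the $\lambda$-independence of the neutral component of monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chin and D'Addezio proved that the neutral components of the monodromy groups of a semi-simple compatible system, on a smooth variety over a finite field, come from a single split reductive group over a number field. We give a short proof of this theorem in full generality, overconvergent $F$-isocrystals included. The arithmetic input is reduced to the existence of \'etale companions and the uniqueness of companions. In place of Frobenius tori we use the uniqueness of splitting fields, and we treat disconnected groups directly, without passing to a cover of the variety.
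\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_0$ be a smooth connected variety over a finite field of characteristic $p$ and let $E$ be a number field. An $E$-compatible system on $X_0$ consists of a lisse $\El$-sheaf for each finite place $\lambda\nmid p$, and possibly of overconvergent $F$-isocrystals at places $\lambda\mid p$, all with the same Frobenius polynomials. Such a system is expected to come from a motive, so its monodromy groups should not depend on $\lambda$. For the neutral components, Chin \cite{Chi04} deduced this from the work of L.~Lafforgue in the case of pure, $p$-plain lisse sheaves on a curve. D'Addezio \cite{DA20} removed these hypotheses and included the places above $p$.

\subsection{Main results}
Our purpose is to give a simpler proof of D'Addezio's theorem, \cite[Theorems 1.2.1 and 4.3.2]{DA20}. The terminology is recalled in \S\ref{coef:s}.

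\begin{theo}[Chin, D'Addezio]\label{main:t}
Let $X_0$ be a smooth connected variety over $\Fq$, let $x$ be a point of $X_0$ with values in an algebraic closure of $\Fq$, and let $\{\calE_{\lambda,0}\}_{\lambda\in\Sigma}$ be a semi-simple $E$-compatible system on $X_0$. Write $G_\lambda=G(\calE_{\lambda,0},x)$ for the arithmetic monodromy group and $\rho_\lambda$ for its tautological representation. After extending the scalars to a finite extension of $E$, one can find a connected split reductive group $G_0$ over $E$, a faithful representation $\rho_0$ of $G_0$ over $E$, and isomorphisms
\[
\varphi_\lambda\colon G_0\otimes_E\El\iso G_\lambda^\circ
\qquad\text{with}\qquad
\rho_\lambda\circ\varphi_\lambda\simeq\rho_0\otimes_E\El
\]
for all $\lambda\in\Sigma$.
\end{theo}

Like the earlier proofs, ours begins with the theory of companions, which identifies the Grothendieck semirings of the groups $G_\lambda$ over $\Elbar$. This identification respects exterior powers. The main step is to see that this is enough to identify the neutral components.

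\begin{theo}[Theorem \ref{reconstruction:t}]\label{intro-reconstruction:t}
Let $G$ be a reductive group, possibly disconnected, over an algebraically closed field of characteristic $0$. The Grothendieck semiring of $G$, with its exterior power operations, determines the root datum of $G^\circ$ together with the weights of every representation of $G$.
\end{theo}

The proof has two steps. First, the weights of a representation $U$ are the roots of a polynomial whose coefficients are, up to sign, the characters of the exterior powers of $U$. The character lattice of a maximal torus is therefore recovered inside a splitting field. Second, the positive roots are read from the weights that lie just below a large highest weight. To obtain Theorem \ref{main:t}, it then remains to split all the groups $G_\lambda^\circ$ by one extension of $E$. For this it suffices to find one Frobenius element whose powers have as many distinct eigenvalues as possible (Proposition \ref{split:p}).

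\subsection{Relations with previous works}
The proof in \cite{DA20}, which follows the plan of \cite{Chi04}, needs three things besides companions.
\begin{itemize}
\item[(a)] A finite \'etale cover on which all the monodromy groups become connected. This rests on the $\lambda$-independence of $\pi_0$ and, for isocrystals, on a comparison with the \'etale fundamental group.
\item[(b)] A Frobenius torus, in the sense of Serre \cite{Ser81}, which is maximal for every $\lambda$. This rests on a finiteness theorem for the valuations of Frobenius eigenvalues and on the dimension data of Larsen--Pink \cite{LP90}.
\item[(c)] Chin's reconstruction theorem \cite{Chi08} for connected groups with given maximal tori, proved by describing the edges of weight polytopes.
\end{itemize}
We use none of these, and \S\ref{independence:s} replaces all three. The theorems of \cite{DA20} on $\pi_0$ and on Frobenius tori have their own interest, and we do not reprove them. A shorter route is indicated in \cite[Remark 4.3.10]{DA20}. It keeps (a), replaces (b) and (c) by the reconstruction theorem of Kazhdan--Larsen--Varshavsky \cite{KLV14}, and gives isomorphisms only over $\Elbar$. We do not use that theorem either, nor a Zariski-density theorem for the Frobenius classes of isocrystals, as in P\'al's approach for curves \cite{Pal15}. For finer rationality statements under additional hypotheses, see Hui \cite{Hui18}.

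Several ideas below are borrowed. The passage from companions to Grothendieck semirings is due to Chin, and the proof of Proposition \ref{matching:p} follows \cite[Proposition 4.3.6]{DA20}. Exterior powers and Adams operations are used in this context by Drinfeld \cite[\S1.8]{Dri18}, who recovers the whole pro-semisimple completion from the semirings of all finite covers. Reconstruction of connected groups goes back to McMullen \cite{McM84} and Handelman \cite{Han93} in the compact setting; see Osse \cite{Oss97} for the role of exterior powers there. In \cite{Chi08}, Galois theory of the character ring is used to identify Weyl groups once the tori have been identified, and roots are detected near a highest weight. The monoid spanned by the positive roots appears in \cite{KLV14}. Finally, the Frobenius element of \S\ref{split:ss} is a simple version of the $\Gamma$-regular elements of Larsen--Pink \cite[\S4]{LP92}, which serve a similar purpose in \cite{CHT17} and \cite[Theorem 1.3]{BH26}.

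What we believe to be new is the identification of the maximal tori through splitting fields (Lemma \ref{tori:l}), and the observation that the tori and the roots can both be identified without assuming connectedness.

\subsection{The structure of the article}
In \S\ref{notation:s} we fix notation for reductive groups. In \S\ref{coef:s} we state the two arithmetic theorems that we take from the literature and translate them into statements on representation rings. We prove Theorem \ref{intro-reconstruction:t} in \S\ref{root:ss}, construct the splitting field in \S\ref{split:ss}, and prove Theorem \ref{main:t} in \S\ref{neutral:ss}.

\section{Notation and conventions}\label{notation:s}

\subsection{Reductive groups}
\subsubsection{}
Algebraic groups are affine and defined over fields of characteristic $0$, and representations are finite-dimensional. We call $G$ \emph{reductive} if its neutral component $G^\circ$ is. This holds when $G$ has a faithful semi-simple representation, and then all its representations are semi-simple. Given a split maximal torus $T$, we write $\wt(U)$ for the multiset of weights in $X^*(T)$ of a representation $U$. The weights of a faithful representation generate $X^*(T)$. Taking tensor products and duals, we see that every character of $T$ is a weight of some representation of $G$.

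\subsubsection{}\label{standard}
We use the following textbook facts on connected split reductive groups over a field $K$ of characteristic $0$; see \cite[Chapters 22 and 23]{Mil17}.
\begin{itemize}
\item[(i)] Every reduced root datum comes from a split pair $(G,T)$ over $K$, and every isomorphism between the root data of two split pairs is induced by an isomorphism of pairs over $K$.
\item[(ii)] Given a system $\Phi_+$ of positive roots, the irreducible representations are the highest weight representations $V(\mu)$, for $\mu$ dominant. The multiset $\wt(V(\mu))$ depends only on $\mu$ and the root datum, and its elements lie in $\mu-\N\Phi_+$. A representation $U$ is determined by $\wt(U)$.
\item[(iii)] If $\chi$ is a weight of $U$ and $\alpha$ is a root with $\langle\chi,\alpha^\vee\rangle>0$, then $\chi-\alpha$ is a weight of $U$. This is the representation theory of $\mathfrak{sl}_2$.
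\end{itemize}

\subsection{Representation rings}
\subsubsection{}\label{adams}
Let $G$ be a reductive group over an algebraically closed field $K$, and let $R(G)$ be the Grothendieck ring of its representations. Taking traces, we view $R(G)$ as a ring of functions on $G(K)$. For $n\geq1$ the \emph{Adams operation} $\psi^n$ is defined by $(\psi^nf)(g)=f(g^n)$. By Newton's identities, $\psi^n[U]$ is a universal polynomial with integer coefficients in the classes $[\Lambda^iU]$. In particular $\psi^n$ preserves $R(G)$.

\begin{defi}
Let $G$ and $G'$ be reductive groups over algebraically closed fields, which may be different. A \emph{matching} is a ring isomorphism $\theta\colon R(G)\iso R(G')$ that induces a bijection $U\mapsto\theta U$ between isomorphism classes of representations, with $\theta(\Lambda^iU)\simeq\Lambda^i(\theta U)$ for all $U$ and $i$.
\end{defi}

A matching commutes with the Adams operations, by \S\ref{adams}. It also preserves dimensions, since $\dim U$ is the largest $i$ with $\Lambda^iU\neq0$.

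\section{Coefficient objects}\label{coef:s}

\subsection{First definitions}
Let $X_0$ be a smooth connected variety over $\Fq$, and let $x$ be a point with values in an algebraic closure of $\Fq$, lying over the closed point $x_0$. Our terminology is that of \cite{DA20} and \cite{Ked22}.

\subsubsection{}
Let $\ell$ be a prime and $K$ an algebraic extension of $\Q_\ell$, containing $\Q_q$ if $\ell=p$. A \emph{$K$-coefficient object} on $X_0$ is a Weil lisse $K$-sheaf if $\ell\neq p$, and an overconvergent $F$-isocrystal with coefficients in $K$ if $\ell=p$. At each closed point $y_0$, such an object $\calF_0$ has a \emph{Frobenius polynomial} $\det(1-tF_{y_0}\mid\calF_0)\in K[t]$. We call $\calF_0$ \emph{algebraic} if the coefficients of these polynomials are algebraic over $\Q$. Given embeddings of $\Qbar$ in $\Qlbar$ and in $\Qlpbar$, two algebraic coefficient objects over these fields are \emph{companions} if their Frobenius polynomials agree in $\Qbar[t]$ at all closed points.

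\subsubsection{}
Let $E\subseteq\Qbar$ be a number field and let $\Sigma$ be a set of finite places of $E$ that includes all those prime to $p$. An \emph{$E$-compatible system} is a family $\{\calE_{\lambda,0}\}_{\lambda\in\Sigma}$ of $\El$-coefficient objects whose Frobenius polynomial at each closed point $y_0$ is an element $P_{y_0}\in E[t]$ independent of $\lambda$. It is \emph{semi-simple} if all its members are. Its \emph{extension of scalars} to a finite extension $E'/E$ consists of the objects $\calE_{\lambda,0}\otimes_{\El}E'_{\lambda'}$, for $\lambda\in\Sigma$ and $\lambda'\mid\lambda$. This operation preserves semi-simplicity.

\subsubsection{}
The \emph{monodromy group} $G(\calE_{\lambda,0},x)$ is the group of tensor automorphisms of the fibre functor at $x$ on the Tannakian category generated by $\calE_{\lambda,0}$. Its formation commutes with extension of scalars. For $\lambda\nmid p$ it is the Zariski closure of the image of the Weil group of $X_0$. For $\lambda\mid p$ (see \cite{Cre92}) the fibre functor is defined over the field obtained from $\El$ by adjoining the roots of unity of order $\#\kappa(x_0)-1$. Theorem \ref{main:t} allows us to enlarge $E$, so if $\Sigma$ contains a place above $p$ we assume that $E$ contains these roots of unity. Then $G(\calE_{\lambda,0},x)$ is an algebraic group over $\El$ in all cases.

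\subsection{Companions}
We need two theorems on coefficient objects. Both are also inputs of \cite{DA20}. In both, $\ell=p$ is allowed.

\begin{theo}[Chebotarev, Tsuzuki]\label{uniqueness:t}
If two semi-simple algebraic $\Qlbar$-coefficient objects on $X_0$ have the same Frobenius polynomials, then they are isomorphic.
\end{theo}

For lisse sheaves this is classical. For isocrystals it is \cite[Proposition A.4.1]{Abe18b}, whose mixedness hypothesis always holds by \cite[Theorem 2.7]{AE19}. The two cases are treated together in \cite{Ked22}.

\begin{theo}[L.~Lafforgue, Deligne, Drinfeld, Abe, Abe--Esnault, Kedlaya]\label{existence:t}
Let $\ell'\neq p$ be a prime, and fix embeddings of $\Qbar$ in $\Qlbar$ and in $\Qlpbar$. Every irreducible algebraic $\Qlbar$-coefficient object on $X_0$ has an irreducible companion over $\Qlpbar$.
\end{theo}

For objects with determinant of finite order, this is \cite[Theorem 1.1]{Dri12} when $\ell\neq p$, and it is proved in \cite[\S4]{AE19} and in \cite{Ked22} when $\ell=p$. These works build on \cite{Laf02}, \cite{Del12} and \cite{Abe18b}. The general case follows by twisting. Indeed, an irreducible object acquires a determinant of finite order after twisting by a constant $a\in\Qlbar^\times$, by \cite[Proposition 1.3.4]{Del80} and \cite[Lemma 6.1]{Abe18a}. The determinant of Frobenius at one closed point shows that $a$ is algebraic, so the twist can be undone on the companion.

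\subsection{Compatible systems}

\begin{nota}\label{system:n}
From now on $\{\calE_{\lambda,0}\}_{\lambda\in\Sigma}$ is a semi-simple $E$-compatible system, with monodromy groups $G_\lambda$ and tautological representations $\rho_\lambda$. We fix a place $\nu\nmid p$ and, for each $\lambda$, an embedding $\Qbar\hookrightarrow\Elbar$ over $E$. We put $\Gbar_\lambda=G_\lambda\otimes_{\El}\Elbar$ and keep the name $\rho_\lambda$ for its tautological representation. As $\rho_\lambda$ is faithful and semi-simple, $\Gbar_\lambda$ is reductive. We identify its representations with the objects of the Tannakian category generated by $\calE_{\lambda,0}\otimes\Elbar$. These objects are semi-simple. They are also algebraic, because their Frobenius eigenvalues are Laurent monomials in those of $\calE_{\lambda,0}$.

The Frobenius at a closed point $y_0$ is a tensor automorphism of a fibre functor of this category, and any two fibre functors over $\Elbar$ are isomorphic \cite[Theorem 3.2]{DM82}. It thus gives an element $F_{y_0}\in\Gbar_\lambda(\Elbar)$, well defined up to conjugacy. If $\lambda\nmid p$ we choose it in the image of the Weil group, so that $F_{y_0}\in G_\lambda(\El)$.
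\end{nota}

\begin{lemm}\label{detect:l}
If $f\in R(\Gbar_\lambda)$ is non-zero, then $f(F_{y_0}^m)\neq0$ for some closed point $y_0$ and some $m\geq1$.
\end{lemm}

\begin{proof}
Write $f=[U]-[V]$. If all these values vanish, Newton's identities show that $U$ and $V$ have the same Frobenius polynomials. Then $U\simeq V$ by Theorem \ref{uniqueness:t}.
\end{proof}

\begin{prop}[after Chin, Drinfeld, D'Addezio]\label{matching:p}
For every $\lambda\in\Sigma$, taking semi-simple companions defines a matching $R(\Gbar_\lambda)\iso R(\Gbar_\nu)$ that sends $\rho_\lambda$ to $\rho_\nu$.
\end{prop}

\begin{proof}
By Theorems \ref{existence:t} and \ref{uniqueness:t}, each representation $U$ of $\Gbar_\lambda$ has a semi-simple companion $\theta U$ over $\overline{E}_\nu$, unique up to isomorphism. The same theorems show that $\theta$ is additive, is injective on isomorphism classes, and preserves irreducibility. By uniqueness,
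\[
\theta\bigl(\rho_\lambda^{\otimes a}\otimes(\rho_\lambda^\vee)^{\otimes b}\bigr)\simeq\rho_\nu^{\otimes a}\otimes(\rho_\nu^\vee)^{\otimes b}\qquad(a,b\geq0).
\]
The irreducible summands of these tensor products are exactly the irreducible representations of $\Gbar_\lambda$ and of $\Gbar_\nu$ respectively. Hence $\theta$ is a bijection between the irreducible representations of the two groups, and so between all their representations. Finally, tensor products and exterior powers of companions are again companions, and here they are semi-simple. By uniqueness, $\theta$ commutes with both operations.
\end{proof}

\section{Independence of monodromy groups}\label{independence:s}

\subsection{Root data}\label{root:ss}
This subsection is pure group theory. Let $G$ and $G'$ be reductive groups, possibly disconnected, over algebraically closed fields of characteristic $0$. Choose maximal tori $T$ and $T'$, with character lattices $M$ and $M'$.

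\begin{theo}\label{reconstruction:t}
For every matching $\theta\colon R(G)\iso R(G')$ there is an isomorphism $u\colon M\iso M'$ which identifies the root data of $(G^\circ,T)$ and $(G'^\circ,T')$, and which sends $\wt(U)$ to $\wt(\theta U)$ for every representation $U$ of $G$.
\end{theo}

The theorem follows at once from the next two lemmas.

\begin{lemm}\label{tori:l}
For every matching $\theta$ there is a group isomorphism $u\colon M\iso M'$ which sends $\wt(U)$ to $\wt(\theta U)$ for every $U$.
\end{lemm}

\begin{proof}
Write $e^\chi$ for the element of the group ring $\Z[M]$ attached to $\chi\in M$. This ring is a domain. Let $A\subseteq\Z[M]$ be the image of $R(G)$ under restriction to $T$, and define $A'\subseteq\Z[M']$ in the same way.

Let $N\geq1$ be a common multiple of the orders of $\pi_0(G)$ and $\pi_0(G')$. For $g\in G$, the semi-simple part of $g^N\in G^\circ$ is conjugate to an element of $T$. Conversely, every element of $T$ is an $N$-th power. Hence, for $f\in R(G)$,
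\[
f|_T=0\quad\Longleftrightarrow\quad\psi^Nf=0.
\]
The same holds for $G'$. As $\theta$ commutes with $\psi^N$, it induces an isomorphism $A\iso A'$, and thus an isomorphism $\sigma\colon\Frac A\iso\Frac A'$.

For a representation $U$ of $G$ of dimension $n$, consider
\[
Q_U(t)=\prod_{\chi\in\wt(U)}(t-e^\chi)=\sum_{i=0}^n(-1)^i\,[\Lambda^iU]|_T\;t^{n-i}\ \in A[t].
\]
The second expression shows that $\sigma(Q_U)=Q_{\theta U}$. Every character of $T$ is a weight of some $U$, so the roots of the polynomials $Q_U$, taken together, form the multiplicative group $\{e^\chi\}_{\chi\in M}$. In particular $\Frac\Z[M]$ is a splitting field of the family $\{Q_U\}_U$ over $\Frac A$. In the same way, $\Frac\Z[M']$ is a splitting field of $\{Q_{\theta U}\}_U$ over $\Frac A'$.

By the uniqueness of splitting fields, $\sigma$ extends to an isomorphism $\Frac\Z[M]\iso\Frac\Z[M']$. It sends the roots of $Q_U$ to the roots of $Q_{\theta U}$, with multiplicities. It therefore restricts to a group isomorphism from $\{e^\chi\}_{\chi\in M}$ onto $\{e^\chi\}_{\chi\in M'}$, which is the required $u$.
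\end{proof}

\begin{lemm}\label{roots:l}
Suppose that $M$ and $M'$ are identified so that a subset of $M$ is the set of weights of a representation of $G$ if and only if it is the set of weights of a representation of $G'$. Then $(G^\circ,T)$ and $(G'^\circ,T')$ have the same root datum.
\end{lemm}

\begin{proof}
Let $S$ be the set of weights of a faithful representation of $G$. It is finite and generates $M$, so its stabiliser $\Gamma\subseteq\Aut(M)$ is finite. Since $S$ is also the set of weights of a representation of $G'$, both normalisers $N_G(T)$ and $N_{G'}(T')$ act on $M$ through $\Gamma$. Fix a $\Gamma$-invariant positive definite symmetric bilinear form $(\ ,\ )\colon M\times M\to\Z$. For a root $\alpha$ of either group, the reflection $s_\alpha$ lies in $\Gamma$, whence
\begin{equation}\label{coroot}
\langle\chi,\alpha^\vee\rangle=2(\chi,\alpha)/(\alpha,\alpha)\qquad(\chi\in M).
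\end{equation}
So it suffices to prove that the sets of roots $\Phi$ and $\Phi'$ are equal.

Choose $\mu\in M$ orthogonal to no element of $\Phi\cup\Phi'$. The roots $\alpha$ with $(\mu,\alpha)>0$ form systems of positive roots $\Phi_+\subseteq\Phi$ and $\Phi'_+\subseteq\Phi'$, and $\mu$ is dominant for both. We claim that every $\alpha\in\Phi'_+$ lies in $\N\Phi_+$.

Take an integer $n>(\mu,\alpha)$, and let $U$ be the representation of $G$ induced from the representation $V(n\mu)$ of $G^\circ$. Each connected component of $G$ contains an element that normalises $T$ and preserves $\Phi_+$, by the conjugacy of Borel pairs in $G^\circ$. Hence $U|_{G^\circ}$ is a sum of representations $V(n\gamma\mu)$ with $\gamma\in\Gamma$, one of which is $V(n\mu)$. The set of weights of $U$ contains $n\mu$, and it is the set of weights of a representation of $G'$. By \S\ref{standard}(iii), applied to $G'^\circ$, it contains $n\mu-\alpha$. By \S\ref{standard}(ii), applied to $G^\circ$, we can then write
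\[
n\mu-\alpha=n\gamma\mu-\beta\qquad\text{with }\gamma\in\Gamma\text{ and }\beta\in\N\Phi_+.
\]
Pairing with $\mu$ gives
\[
n\,(\mu,\mu-\gamma\mu)=(\mu,\alpha)-(\mu,\beta)\leq(\mu,\alpha)<n.
\]
The integer $(\mu,\mu-\gamma\mu)$ is thus at most $0$. As $\gamma$ is an isometry, this integer equals $\frac12(\mu-\gamma\mu,\mu-\gamma\mu)$. So $\gamma\mu=\mu$ and $\alpha=\beta$, which proves the claim.

Exchanging $G$ and $G'$, we obtain $\N\Phi_+=\N\Phi'_+$. The simple roots of either system are the non-zero elements of this monoid that are not sums of two non-zero elements. The two systems therefore have the same simple roots and, by \eqref{coroot}, the same simple reflections. Every root is obtained from a simple root by simple reflections, so $\Phi=\Phi'$.
\end{proof}

\subsection{A common splitting field}\label{split:ss}
We return to Notation \ref{system:n}. Each $G_\lambda^\circ$ splits over some finite extension of $\El$. We need a single extension of $E$ that works for the infinitely many places prime to $p$.

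\begin{prop}\label{split:p}
There is a closed point $y_0$ of $X_0$ with the following property. For every $\lambda\nmid p$ and every finite extension $K/\El$ over which $P_{y_0}$ splits, the group $G_\lambda^\circ\otimes_{\El}K$ is split.
\end{prop}

Let $d$ be the number of distinct weights of $\rho_\lambda$ for a maximal torus of $\Gbar_\lambda$. By Proposition \ref{matching:p} and Lemma \ref{tori:l}, it does not depend on $\lambda$. Below, eigenvalues are always taken in the tautological representation.

\begin{lemm}\label{eigenvalues:l}
There is a closed point $y_0$ such that every positive power of $F_{y_0}$ has at least $d$ distinct eigenvalues.
\end{lemm}

\begin{proof}
The condition depends only on $P_{y_0}$, so we may work at the place $\nu$. The splitting fields over $E$ of the polynomials $P_{y_0}$ have degree at most $r!$, where $r$ is the rank of the system. Hence there is $N\geq1$ such that every root of unity in any of these fields has order dividing $N$. Consider the Hankel determinant
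\[
D=\det\bigl(\psi^{N(i+j)}[\rho_\nu]\bigr)_{1\leq i,j\leq d}\ \in R(\Gbar_\nu).
\]
Let $g\in\Gbar_\nu$, and let $z_1,\dots,z_c$ be the distinct eigenvalues of $g^N$, with multiplicities $m_1,\dots,m_c$. If $Z$ denotes the $d\times c$ matrix $(z_k^i)_{i,k}$, then
\[
D(g)=\det\bigl(Z\,\diag(m_1,\dots,m_c)\,Z^{t}\bigr).
\]
So $D(g)=0$ if $c<d$, while $D(g)\neq0$ if $c=d$ by Vandermonde's formula. We have $c=d$ for a general element of a maximal torus, hence $D\neq0$.

By Lemma \ref{detect:l} there are $y_0$ and $m\geq1$ with $D(F_{y_0}^m)\neq0$. Thus $F_{y_0}$ has eigenvalues $a_1,\dots,a_d$ whose $mN$-th powers are distinct. By the choice of $N$, no ratio $a_i/a_j$ with $i\neq j$ is a root of unity. The lemma follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{split:p}}
Take $y_0$ as in Lemma \ref{eigenvalues:l} and put $H=G_\lambda^\circ\otimes_{\El}K$. Some positive power of $F_{y_0}\in G_\lambda(\El)$ lies in $H(K)$. Let $s\in H(K)$ be its semi-simple part. It has at least $d$ distinct eigenvalues, and all its eigenvalues are in $K$.

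Choose a maximal torus $T$ of $H\otimes_K\overline{K}$ containing $s$. The element $s$ acts by a scalar on each of the $d$ weight spaces of $T$, so these weight spaces are exactly the eigenspaces of $s$. In particular they are defined over $K$. In a suitable $K$-basis, $T$ is therefore a subtorus of the diagonal torus. Every such subtorus is defined and split over $K$ \cite[\S8.2]{Bor91}, so $H$ is split.
\qed

\subsection{The neutral component}\label{neutral:ss}

\subsubsection{Proof of Theorem \ref{main:t}}
We first split the groups. For each of the finitely many $\lambda\in\Sigma$ above $p$, the group $G_\lambda^\circ$ splits over a finite extension of $\El$. By Krasner's lemma this extension is isomorphic to $\El[t]/(h_\lambda)$ for some $h_\lambda\in E[t]$. Let $y_0$ be as in Proposition \ref{split:p}, and let $E'$ be the splitting field over $E$ of $P_{y_0}\prod_\lambda h_\lambda$. Then $G_\lambda^\circ\otimes_{\El}E'_{\lambda'}$ is split for all $\lambda\in\Sigma$ and all $\lambda'\mid\lambda$. After extending the scalars to $E'$, we may thus assume that each $G_\lambda^\circ$ has a split maximal torus $T_\lambda$ over $\El$. We apply Notation \ref{system:n} to this new system.

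By Proposition \ref{matching:p} and Theorem \ref{reconstruction:t}, for each $\lambda\in\Sigma$ there is an isomorphism $u_\lambda$ from the root datum of $(G_\lambda^\circ,T_\lambda)$ to that of $(G_\nu^\circ,T_\nu)$ which sends $\wt(\rho_\lambda)$ to $\wt(\rho_\nu)$. By \S\ref{standard}(i) there is a connected split reductive group $G_0$ over $E$ with the root datum of $(G_\nu^\circ,T_\nu)$, and each $u_\lambda$ is induced by an isomorphism
\[
\varphi_\lambda\colon G_0\otimes_E\El\iso G_\lambda^\circ.
\]
By \S\ref{standard}(ii) there is a representation $\rho_0$ of $G_0$ over $E$ with $\wt(\rho_0)=\wt(\rho_\nu)$. The representations $\rho_\lambda\circ\varphi_\lambda$ and $\rho_0\otimes_E\El$ have the same multiset of weights, so they are isomorphic. Since $\rho_\lambda$ is faithful, so is $\rho_0$.
\qed

\begin{rema}
The isomorphism $u_\lambda$ matches the weights of all representations. The same $\varphi_\lambda$ therefore serve for the whole Tannakian category: a representation of $\Gbar_\lambda$ and its semi-simple companion at $\nu$ pull back, along $\varphi_\lambda$ and $\varphi_\nu$, to extensions of scalars of one representation of $G_0$. Here we take $u_\nu$ to be the identity.
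\end{rema}

\end{document}
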